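\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{summary}{Theorem (Summary)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tW}{\widetilde W}
\newcommand{\tF}{\widetilde F}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
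\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\les}{\lesssim}

\begin{document}

\title{Sharp Sobolev stability thresholds for 3D Couette flow\\ in a Diophantine magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 3D incompressible MHD equations on $\T\times\R\times\T$, with viscosity and resistivity $\nu$, near the Couette flow and a constant magnetic field $\alpha(\sigma,0,1)$ with $\sigma$ Diophantine. For large $\alpha$, Liss proved stability under Sobolev perturbations of size $\epsilon\ll\nu$. We prove stability, enhanced dissipation and inviscid damping for $\epsilon\ll\nu^{1/2}$ and every $\alpha\ne0$. In this range the $x$-average of the solution can grow in $H^s$ by the factor $(1+\epsilon/\nu)^{s/3}$, and by no more. Consequently, for sufficiently regular data and with the solution measured in $H^s$, $s\ge3$, the threshold exponent is exactly $s/(s+3)$. The proof uses the sparseness of the small divisors, integration by parts in time in the nonlinear terms, and two invariants of magnetic surfaces.
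\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Problem statement and background}
The incompressible MHD equations on $\T\times\R\times\T$, with viscosity and resistivity both equal to $\nu\in(0,1]$, have the steady state $u_s=(y,0,0)$, $b_s=\alpha(\sigma,0,1)$. With $\partial_\sigma=\sigma\partial_x+\partial_z$, a perturbation $(u,b)$ solves
\begin{equation}\label{mhd}
\begin{cases}
\partial_tu+y\partial_xu+u^2e_1-\alpha\partial_\sigma b+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\nu\Delta u,\\
\partial_tb+y\partial_xb-b^2e_1-\alpha\partial_\sigma u+u\cdot\nabla b-b\cdot\nabla u=\nu\Delta b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(0)=(u_{\rm in},b_{\rm in}).
\end{cases}
\end{equation}
Superscripts denote components. We assume throughout that $\alpha\neq0$ and that, for some $c>0$ and $n\ge1$,
\begin{equation}\label{dioph}
|\sigma k+l|\ge c|k|^{-n}\qquad\text{for all }k,l\in\Z,\ k\ne0.
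\end{equation}
Almost every $\sigma$ has this property. The shear creates large derivatives even in the linearized problem, so regularity is measured on the \emph{profile} $(U,B)(t,x,y,z)=(u,b)(t,x+yt,y,z)$.

We study the threshold problem posed in \cite{Liss}. Let $\gamma(H^N,H^s)$ be the infimum of the exponents $\gamma$ with the following property.
\begin{quote}
(Q) \emph{For every $\varepsilon'>0$ there is $c'>0$, independent of $\nu$, such that all data with $\|(u_{\rm in},b_{\rm in})\|_{H^N}\le c'\nu^\gamma$ give global solutions with $\sup_t\|(U,B)\|_{H^s}\le\varepsilon'$ and $\|(U,B)(t)\|_{H^s}\to0$ as $t\to\infty$.}
\end{quote}

\subsection{Previous work}
For the 3D Navier--Stokes equations near Couette flow, Bedrossian, Germain and Masmoudi \cite{BGM} proved Sobolev stability at size $\nu^{3/2}$, and Wei and Zhang \cite{WZ21} at size $\nu$.

For \eqref{mhd}, Liss \cite{Liss} proved $\gamma\le1$ under \eqref{dioph} when $\alpha$ is large. He expected an exponent below one for Gevrey data. He also observed that the nonlinear terms oscillate in time, and left open whether this can lower the exponent. Rao, Zhang and Zi \cite{RZZ} extended his theorem to unequal viscosity and resistivity. Wang, Xu and Zhang \cite{WXZ} obtained the exponent $1$ for rational $\sigma$. For $\sigma=0$ and data with zero $x$-average, Knobel \cite{K3D} reached $5/6$. We know of no earlier result with an exponent below $1$ for general data, or below $5/6$ for data with zero $x$-average.

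More is known in two dimensions, where there is no lift-up effect and there are no small divisors. Dolce \cite{Dolce} obtained the exponent $2/3$. After several improvements, among them \cite{Kecho}, Wu, Yu and Zhu \cite{WYZ} proved stability at size $\nu^{1/3}$.

\subsection{Summary of main result}
The full statements are in Sec.~\ref{sec:main}.

\begin{summary}
Let $\alpha\ne0$ and assume \eqref{dioph}. There is an integer $d$ such that, for all large $N$, the steady state is asymptotically stable under $H^N$ perturbations of size $\epsilon\ll\nu^{1/2}$, and
\[
\gamma(H^N,H^s)=\frac{s}{s+3}\qquad\text{for }3\le s<N-d.
\]
\end{summary}

\subsection{Brief discussion of results and ideas of the proof}
The dynamics changes at $\epsilon\sim\nu$. The average of the perturbation in $(x,z)$ makes the Alfv\'en speed depend on $y$. An $x$-independent wave therefore develops $y$-frequencies of size $\epsilon t$, until dissipation stops this at frequency $(\epsilon/\nu)^{1/3}$. This is the phase mixing of Heyvaerts and Priest \cite{HP}. It is the source of the exponent $s/(s+3)$, and it shows that the uniform bound on the zero mode in \cite{Liss} is false for $\epsilon\gg\nu$. The proof of stability has three parts.

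\emph{Times $t\le\nu^{-1/2}$.} Modes with $\sigma k+l$ small undergo a large transient growth, but \eqref{dioph} forces them to lie far apart. We use this to build a weight that absorbs their growth and still obeys a product rule. The small divisors then cost no derivatives in the energy estimate, and we can integrate by parts in time in the nonlinear terms at top order.

\emph{The zero mode at later times.} To get the right frequency scale we must show that the mean Alfv\'en speed stays smooth, up to a small error, while the waves become rough. We compare it with two integrals over magnetic surfaces that the ideal 2D equations conserve.

\emph{The nonzero modes at later times.} These modes are now extremely small, but they evolve on a rough background. We use an energy estimate at high frequencies and Duhamel's formula at low frequencies.

Several tools come from earlier work. The Els\"asser formulation and the use of time oscillations in the linear terms follow \cite{Liss}. Integration by parts in time in a nonlinear term is the normal form method of Shatah \cite{Shatah}. A cubic correction with the same Alfv\'en phase is used in 2D in \cite{WYZ}. Our unknowns are variants of the symmetric variables of \cite{Dolce} and the adapted velocity of \cite{KNR}. The two bounded multipliers of Sec.~\ref{sec:short} are of the type used in \cite{BGM}, and weights that involve the critical times of neighboring modes appear in \cite{WZ23}. Separation of small divisors is a classical idea in KAM theory (see \cite{CW}). The surface integrals are the classical Casimirs of 2D MHD \cite{HMRW}.

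\subsection{Notations and conventions}
We take $\T=\R/2\pi\Z$ with normalized measure. The period $1$ used in \cite{Liss} reduces to this by a dilation, which multiplies $\alpha$ and $\nu$ by constants. Implicit constants depend only on $\alpha,\sigma,c,n,N$. We write $f_0$ for the average in $x$, $f_{\ne}=f-f_0$, and $f_{00}$ for the average in $(x,z)$. A dot denotes $\partial_t$.

We use the same letter for a function and its Fourier transform, and omit the constant in the convolution formula. For $\mathbf k=(k,\eta,l)\in\Z\times\R\times\Z$ put
\begin{gather*}
h=(k,l),\qquad \kappa=|h|,\qquad \xi=\eta-kt,\qquad q=(k,\xi,l),\qquad r=|q|,\\
\rho=|k|/r,\qquad \omega=\alpha(\sigma k+l),\qquad \tau=t-\eta/k\quad(k\ne0).
\end{gather*}
Thus $iq$ is the symbol of $\nabla_L=(\partial_x,\partial_y-t\partial_x,\partial_z)$. The projection onto $q^\perp$ is denoted by $\mathbb P$. We often use
\begin{equation}\label{basic}
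\rho\le\jap{\tau}^{-1},\qquad |\dot\rho|\le\rho^2,\qquad |W^2|\le\frac\kappa r|W|\quad\text{if }q\cdot W=0.
\end{equation}
In trilinear expressions $\mathbf k_3=\mathbf k_1+\mathbf k_2$, a subscript $j\in\{1,2,3\}$ on a function of $\mathbf k$ means evaluation at $\mathbf k_j$, and $\iint$ denotes summation and integration in $\mathbf k_1,\mathbf k_2$.

\section{Linear effects}\label{sec:linear}
Let $w^\pm=u\mp b$, let $W^\pm$ be their profiles, and set $w=(w^+,w^-)$, $W=(W^+,W^-)$. With $\D_\pm=\partial_t\pm i\omega+\nu r^2$, system \eqref{mhd} becomes
\begin{equation}\label{els}
\D_\pm W^\pm=-e_1W^{\mp,2}+\frac{kq}{r^2}(W^{+,2}+W^{-,2})+F^\pm,\qquad F^\pm=-\mathbb P(W^\mp\cdot\nabla_LW^\pm).
\end{equation}
We write $\D W=(\D_+W^+,\D_-W^-)$.

\subsection{Lift-up effect}
Split $\Z^2\setminus\{0\}$ into
\[
\cC=\{k\ne0,\ |l|\le(2|\sigma|+2)|k|\},\qquad \cO=\{|l|>(2|\sigma|+2)|k|\}.
\]
On the cone $\cC$ we have $\kappa\approx|k|$. On $\cO$ we have $|\omega|\approx\kappa$. For $h\neq0$ the vectors
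\[
e_\perp=\frac{(l,0,-k)}\kappa,\qquad e_\parallel=\frac{(-k\xi,\kappa^2,-l\xi)}{\kappa r}
\]
form an orthonormal basis of $q^\perp$. Recalling that $B=(W^--W^+)/2$, define
\[
(\cS W)^\pm=\ind_{\cO}\frac{l}{i\omega\kappa}B^2e_\perp,\qquad \tW=W+\cS W,\qquad \tF=F+\cS F.
\]
Then $\cS^2=0$, and \eqref{basic} gives
\begin{equation}\label{S}
W=\tW-\cS\tW,\qquad |\cS W|\les \ind_{\cO}\,r^{-1}|W|,\qquad |\tW|\approx|W|,\qquad \tW^{\pm,2}=W^{\pm,2}.
\end{equation}
Write $\tW^\pm=f^\pm e_\parallel+g^\pm e_\perp$, so that $f^\pm=rW^{\pm,2}/\kappa$. If $F=0$, then \eqref{els} gives $\D_\pm B^2=i\omega W^{\mp,2}$. Since $\dot r/r=-k\xi/r^2$, it follows that
\begin{equation}\label{fg}
\D_\pm f^\pm=\frac{k\xi}{r^2}f^\mp,\qquad \D_\pm g^\pm=-\ind_{\cC}\frac lrf^\mp .
\end{equation}
We also have $|\dot e_\parallel|\le\rho$, and $W^{\pm,2}=0$ when $h=0$. Hence at every frequency the full equation has the form
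\begin{equation}\label{good}
\D\tW=\mathcal L\tW+\tF,\qquad |\mathcal L|\le C_{\mathcal L}\,\rho .
\end{equation}

\subsection{Oscillations and transient growth}
Set $\beta=\rho^2/(|\omega|+\rho)$ for $k\neq0$, and $\beta=0$ for $k=0$. The oscillations reduce the growth rate in \eqref{good} from $\rho$ to $\beta$.

\begin{lemma}\label{lem:Q}
There is a Hermitian matrix $Q(t,\mathbf k)$, preserving $q^\perp\times q^\perp$, such that
\[
|Q-\Id|\le\tfrac12,\qquad |\omega||Q-\Id|+|\dot Q|\les\rho,
\]
and every solution of \eqref{good} satisfies, pointwise in $\mathbf k$,
\begin{equation}\label{lyap}
(\partial_t+2\nu r^2)\jap{Q\tW,\tW}=O(\beta)|\tW|^2+2\re\jap{\tF,Q\tW}.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ take $Q=\Id$. Let $k\ne0$. The contributions of $\nu$ and $\tF$ to \eqref{lyap} are immediate, so we drop them. Put
\[
\mathcal J=\frac{2k\xi}{r^2}\overline{f^+}f^--\ind_{\cC}\frac lr\big(\overline{g^+}f^-+\overline{f^+}g^-\big).
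\]
The coefficients are $O(\rho)$ and their time derivatives are $O(\rho^2)$. By \eqref{fg},
\[
\partial_t|\tW|^2=2\re\mathcal J,\qquad \dot{\mathcal J}=2i\omega\mathcal J+O(\rho^2)|\tW|^2.
\]
Define $\jap{Q\tW,\tW}=|\tW|^2-\chi\operatorname{Im}\mathcal J$, where $\chi=\omega/(\omega^2+K_0^2\rho^2)$. We have $|\chi|\rho\le1/(2K_0)$, $|\chi|\les(|\omega|+\rho)^{-1}$ and $|\dot\chi|\le2\rho|\chi|$. For $K_0$ large this gives the bounds on $Q$. Moreover
\[
\partial_t\jap{Q\tW,\tW}=\frac{2K_0^2\rho^2}{\omega^2+K_0^2\rho^2}\re\mathcal J+O(|\chi|\rho^2)|\tW|^2=O(\beta)|\tW|^2.\qedhere
\]
\end{proof}

In Sec.~\ref{sec:nonzero} we also need a bound on the growth with an exponent below one.

\begin{lemma}\label{lem:growth}
Let $\vartheta=1/(4n)$. If $k\ne0$ and $\tF=0$, then for $s\le t$
\[
|\tW(t)|\les|k|^{1/2}\Big(\frac{r(s)+r(t)}\kappa\Big)^{1-\vartheta}e^{-\nu(t-s)^3/12}|\tW(s)|.
\]
\end{lemma}

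\begin{proof}
Dissipation contributes the scalar factor $\exp(-\nu\int_s^tr^2)\le e^{-\nu(t-s)^3/12}$, so let $\nu=0$. If $h\in\cO$, then $\int_\R\beta\,dt\les1$ and Lemma~\ref{lem:Q} suffices. Let $h\in\cC$. Since
\[
\int_{\{\rho\le|\omega|\}}\beta\,dt\le|\omega|^{-1}\int_\R\min(\omega^2,\tau^{-2})\,d\tau=4,
\]
and $r$ is convex in time, we may assume that $\rho\ge|\omega|$ on $[s,t]$. Put $R=r/\kappa\approx\jap\tau$ and $R_*=\max(R(s),R(t))$. Then $R_*\le|\omega|^{-1}\les|k|^n$.

The functions $\mathsf u=(f^++f^-)/2$ and $\mathsf b=(f^--f^+)/2$ solve
\[
\dot{\mathsf u}=i\omega\mathsf b-(\dot R/R)\mathsf u,\qquad \dot{\mathsf b}=i\omega\mathsf u+(\dot R/R)\mathsf b.
\]
Start from unit data at a time $t'\in[s,t]$ and solve, forward or backward, to the critical time $\eta/k$, where $R=1$. Along the way $|(\mathsf u,\mathsf b)|\le R_*/R$. Since $\partial_t(\mathsf b/R)=i\omega\mathsf u/R$, we get
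\[
|\mathsf b(\eta/k)|\le1+|\omega|R_*\int_\R R^{-2}dt\les1.
\]
So the propagator $P(t')$ from $t'$ to $\eta/k$ has first row $O(R_*)$ and second row $O(1)$. Its determinant is $1$, so its inverse has first column $O(1)$ and second column $O(R_*)$. Hence $|P(t')^{-1}P(s)|\les R_*$ for all $t'\in[s,t]$.

Integrating the equation for $g^\pm$ in \eqref{fg} costs a further factor $\int_s^tR^{-1}\les\log(2+R_*)$. Finally, $R_*\log(2+R_*)\les R_*^{2\vartheta}R_*^{1-\vartheta}\les|k|^{1/2}R_*^{1-\vartheta}$.
\end{proof}

\subsection{Diophantine approximation}
The next lemma gives a weight that dominates $\beta$ and varies slowly in frequency. Let $\phi=\frac12+\frac1\pi\arctan$.

\begin{lemma}\label{lem:Theta}
There is a function $\Theta(t,\mathbf k)\ge0$, vanishing unless $h\in\cC$, such that
\[
0\le\dot\Theta\le1,\qquad \beta\les\rho^2+\dot\Theta,\qquad |\Theta(t,\mathbf k)-\Theta(t,\mathbf k')|\le n\log_2\jap{\mathbf k-\mathbf k'}+C.
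\]
\end{lemma}

\begin{proof}
For $j\ge2$ let $\mathcal R_j=\{h\in\Z^2:|\sigma k+l|\le2^{-j}\}$ and $L_j=\frac12(c2^{j-1})^{1/n}$. Two distinct points $h,h'\in\mathcal R_j$ have $k\ne k'$. Applying \eqref{dioph} to $h-h'$ gives $|k-k'|\ge2L_j$. Define
\[
\Theta=\sum_{j\ge2}\Theta^{(j)},\qquad \Theta^{(j)}=\sum_{h'\in\mathcal R_j\setminus\{0\}}\Big(1-\frac{|h-h'|}{L_j}\Big)_+\phi\big(2^{-j}(t-\eta/k')\big).
\]
For fixed $j$ the summands have disjoint supports in $h$. Since $0\in\mathcal R_j$, on each support $|h-h'|\le|k'|/2$, which implies $h\in\cC$. Also $0\le\dot\Theta^{(j)}\le2^{-j}$ and
\[
|\Theta^{(j)}(t,\mathbf k)-\Theta^{(j)}(t,\mathbf k')|\le\min\big(1,C2^{-j/n}|\mathbf k-\mathbf k'|\big).
\]
Summing in $j$ gives the first and third claims.

If $|\sigma k+l|>1/4$, then $\beta\les\rho^2$. Otherwise, for $k\neq0$, take the largest $j\ge2$ with $2^j\le\min(|\sigma k+l|^{-1},4\jap\tau)$. Then $h\in\mathcal R_j$, and the summand $h'=h$ gives
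\[
\dot\Theta\ge\frac{2^j}{\pi(4^j+\tau^2)}\gtrsim\frac{2^j}{\jap\tau^2}\gtrsim\min\Big(\frac{\rho^2}{|\omega|},\rho\Big)\ge\beta.\qedhere
\]
\end{proof}

\section{Statement of main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\alpha\ne0$ and let $\sigma$ satisfy \eqref{dioph}. There are integers $N_0>d$ and a number $\delta>0$, depending only on $\alpha,\sigma,c,n$, with the following property. For each integer $N\ge N_0$ there is $c_0>0$ such that, if $\nu\in(0,1]$ and the divergence free data satisfy
\[
\|(u_{\rm in},b_{\rm in})\|_{H^N}=\epsilon\le c_0\nu^{1/2},
\]
then the solution of \eqref{mhd} is global. With $M=N-d$, for all $t\ge0$ and $0\le s\le M$,
\begin{subequations}
\begin{align}
\|(U_{\ne},B_{\ne})(t)\|_{H^M}&\les\epsilon e^{-\delta\nu^{1/3}t},\label{ed}\\
\|(U^2_{\ne},B^2_{\ne})(t)\|_{H^{M-1}}&\les\epsilon\jap t^{-1}e^{-\delta\nu^{1/3}t},\label{id}\\
\|(u_0,b_0)\|_{L^\infty H^s}+\nu^{1/2}\|\nabla(u_0,b_0)\|_{L^2H^s}&\les\epsilon(1+\epsilon/\nu)^{s/3}.\label{zm}
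\end{align}
\end{subequations}
Moreover $\|(U,B)(t)\|_{H^s}\to0$ as $t\to\infty$ for every $s<M$.
\end{theorem}

Estimate \eqref{zm} is optimal.

\begin{theorem}\label{thm:lower}
Let $0\le s\le N$ and $\epsilon,\nu\in(0,1]$. There is a smooth, global, $x$-independent solution of \eqref{mhd} with $\|(u_{\rm in},b_{\rm in})\|_{H^N}=\epsilon$ and
\[
\sup_{t\ge0}\|(u,b)(t)\|_{H^s}\gtrsim\epsilon(1+\epsilon/\nu)^{s/3}.
\]
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main},
\[
\gamma(H^N,H^s)=\frac s{s+3}\quad(3\le s<N-d),\qquad \frac s{s+3}\le\gamma(H^N,H^s)\le\frac12\quad(0\le s\le3).
\]
\end{corollary}

\begin{proof}
For $\epsilon=c'\nu^\gamma$ we have $\epsilon(\epsilon/\nu)^{s/3}=(c'\nu^{\gamma-s/(s+3)})^{1+s/3}$. By Theorem~\ref{thm:main}, (Q) holds for $\gamma=\max(\frac12,\frac s{s+3})$. By Theorem~\ref{thm:lower}, it fails for $\gamma<\frac s{s+3}$.
\end{proof}

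\begin{remark}
For $\epsilon\les\nu$, Theorem~\ref{thm:main} gives the same amplitudes and decay rates as \cite{Liss}, without a lower bound on $|\alpha|$. The regularity indices of \cite{Liss} are explicit, whereas we have not computed or optimized $N_0$ and $d$. We do not determine the threshold for $s<3$, and we do not treat unequal viscosity and resistivity.
\end{remark}

\section{Preliminaries and outline of the proof}

\subsection{Integration by parts in time}
For functions $f,g,\varphi$ of $(t,\mathbf k)$ put
\[
\Pi=f_1g_2\overline{\varphi_3},\qquad \Pi'=(\D_-f)_1g_2\overline{\varphi_3}+f_1(\D_+g)_2\overline{\varphi_3}+f_1g_2\overline{(\D_+\varphi)_3}.
\]
Since $\omega_3=\omega_1+\omega_2$, we have $\dot\Pi=\Pi'+\Phi\Pi$, where
\[
\Phi=2i\omega_1-\nu(r_1^2+r_2^2+r_3^2).
\]
The oscillation thus depends only on the frequency of the ``$-$'' factor. For any kernel $\mathcal K$,
\begin{equation}\label{ibp}
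\int_{t'}^{t''}\mathcal K\Pi\,dt=\Big[\frac{\mathcal K}\Phi\Pi\Big]_{t'}^{t''}-\int_{t'}^{t''}\partial_t\Big(\frac{\mathcal K}\Phi\Big)\Pi\,dt-\int_{t'}^{t''}\frac{\mathcal K}\Phi\Pi'\,dt.
\end{equation}
We apply this componentwise. With $r_{\max}=\max_jr_j$,
\begin{equation}\label{Phi}
|\Phi|\gtrsim|\omega_1|+\nu r_{\max}^2,\qquad \frac{r_{\max}}{|\Phi|}\les(\nu|\omega_1|)^{-1/2},\qquad |\dot\Phi|\les\nu(|k_1|+|k_2|)r_{\max}.
\end{equation}
In all energy estimates we treat only the nonlinear terms of the ``$+$'' equation. Those of the ``$-$'' equation are handled by exchanging the signs.

\subsection{Bootstrap argument}
We use the local theory of \cite[Sec.~4]{Liss}. Divergence free $H^N$ data, $N\geq4$, give a unique solution in $C_tH^N\cap L^2_tH^{N+1}$. It belongs to every Sobolev space for $t>0$, and it continues as long as its $H^3$ norm stays bounded. We may assume $\epsilon>0$. Put $v=w_0$ and $T_*=\nu^{-1/2}$.

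\begin{proposition}\label{prop:short}
There are $d\in\mathbb N$ and $\delta_0>0$, independent of $N$, such that if $N\ge2d+n+3$ and $c_0$ is small, then the solution exists on $[0,T_*]$ and satisfies there
\[
\|v\|_{L^\infty H^N}+\nu^{1/2}\|\nabla v\|_{L^2H^N}+\|e^{\delta_0\nu^{1/3}t}W_{\ne}\|_{L^\infty H^{N-d}}\les\epsilon.
\]
\end{proposition}

For later times we introduce, with a large constant $K_1$,
\[
\Gamma=\nu^{-1/6},\qquad \Lambda=(1+K_1\epsilon/\nu)^{1/3},\qquad \Omega=(1+l^2+\eta^2/\Lambda^2)^{1/2}.
\]
For $x$-independent $f$ let $\|f\|_{\cH^j}=\|\Omega^jf\|_{L^2}$. On an interval $[T_*,T]$ define
\[
\cY=\|v\|_{L^\infty\cH^M}+\nu^{1/2}\|\nabla v\|_{L^2\cH^M},\qquad \cZ=\|\lambda w_{\ne}\|_{L^\infty H^M}+\|\lambda\nabla w_{\ne}\|_{L^2H^M},
\]
where $\lambda=e^{2\delta\nu^{1/3}t}$ and $\delta\le\delta_0/4$. Note that $\cZ$ is measured in the original coordinates. Let $\cZ_*$ be its value for $T=T_*$.

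Let $C_1$ be another large constant, and set $\epsilon_1=C_1\epsilon$ and $c_1=C_1c_0$. The \emph{bootstrap hypotheses} are
\begin{equation}\label{boot}
\cY\le\epsilon_1,\qquad \cZ\le\epsilon_1.
\end{equation}
We always take $c_0$ so small that $K_1c_0\le1$ and $c_1\ll1$. Then
\begin{equation}\label{sizes}
\Lambda\le2\Gamma,\qquad \epsilon_1\le c_1\nu^{1/2}=c_1\Gamma^{-3}.
\end{equation}
The implicit constants in the next two propositions do not depend on $C_1$, $K_1$ or $T$.

\begin{proposition}\label{prop:zero}
If $M\ge6$ and \eqref{boot} holds, then $\cY^2\les\epsilon^2+(K_1^{-1}+c_1)\epsilon_1^2$.
\end{proposition}

\begin{proposition}\label{prop:nonzero}
Let $M$ be large and $\delta$ small, depending on $\alpha,\sigma,c,n$. There is $P\ge M$, independent of $\nu,C_1,K_1$, such that \eqref{boot} implies $\cZ\les\nu^{-P}(\cZ_*+\cZ^2)$.
\end{proposition}

The three propositions are proved in Secs.~\ref{sec:short}--\ref{sec:nonzero}.

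\subsection{Choice of constants and proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:short},
\[
\cZ_*\les\epsilon T_*^Me^{-\delta_0\nu^{-1/6}/2}\les\epsilon\nu^{2P}.
\]
Suppose that $\cY\le\epsilon_1$ and $\cZ\le\nu^P\epsilon_1$. For $C_1$ large, these hold with strict inequality at $T=T_*$. Proposition~\ref{prop:nonzero} gives $\cZ\les\nu^P(\epsilon+\epsilon_1^2)$. Choose $C_1$ and $K_1$ large and then $c_0$ small. Together with Proposition~\ref{prop:zero}, this improves both bounds by a factor of $2$. By continuity the solution is global and the bounds hold with $T=\infty$.

Now \eqref{zm} follows from $\|f\|_{H^s}\le\Lambda^s\|f\|_{\cH^M}$. For $t\ge T_*$,
\[
\|W_{\ne}\|_{H^M}\les t^M\|w_{\ne}\|_{H^M}\les\epsilon(\nu t)^Me^{-2\delta\nu^{1/3}t},
\]
which gives \eqref{ed}. Estimate \eqref{id} follows from \eqref{basic} and $\kappa/r\les\jap{\mathbf k}/\jap t$, valid for $k\ne0$.

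It remains to show that $v\to0$. The function $v-v_{00}$ lies in $L^2_tL^2$ and its time derivative is bounded in $L^2$, so it tends to zero in $L^2$. The first and third components of $v^\pm_{00}$ solve the heat equation with forcing $-\partial_y(w^{\mp,2}(w^\pm-w^\pm_{00}))_{00}$, and the second component vanishes. The $L^2$ norm of this forcing is $O(\|\nabla w\|_{H^2}^2)$, which is integrable in time. Hence $v_{00}\to0$ in $L^2$. Interpolation gives convergence in $H^s$ for $s<M$. \qed

\section{Energy estimates up to time $\nu^{-1/2}$}\label{sec:short}
We prove Proposition~\ref{prop:short}. Time norms are taken over $[0,T]$ with $T\le T_*$.

\subsection{Fourier multiplier norm}
For $k\ne0$ let $\Theta'=\int_0^t\rho^2\,ds$ and $\Theta''=\phi(\nu^{1/3}\tau)$. For $k=0$ let both be zero. Then
\[
0\le\Theta'\le\pi|k|/\kappa,\qquad |\partial_\eta\Theta''|\le\nu^{1/3},\qquad \dot\Theta''+\nu r^2\gtrsim\nu^{1/3}\qquad(k\ne0).
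\]
Define
\begin{align*}
A^\circ&=\jap{\mathbf k}^N\exp\big(\delta_0\nu^{1/3}t\,\ind_{k\ne0}-\Theta''\big),& A&=A^\circ e^{-K(\Theta+\Theta')},\\
D&=\nu^{1/2}+\nu r^2+\rho^2+\dot\Theta+\nu^{1/3}\ind_{k\ne0},& G&=A|\tW|,
\end{align*}
and set $\cX=\|G\|_{L^\infty L^2}+\|\sqrt DG\|_{L^2L^2}$ and $H=Q\tW$. Note that $|\dot A|\les\sqrt DA$.

Multiply \eqref{lyap} by $A^2$ and integrate. By Lemma~\ref{lem:Theta}, the term $O(\beta)$ is absorbed if $K$ is large. The derivative of the exponential factor is absorbed if $\delta_0$ is small. Neither choice depends on $N$. The part $\nu^{1/2}$ of $D$ is controlled by $\|G\|_{L^\infty L^2}$, because $T\le\nu^{-1/2}$. Thus
\begin{equation}\label{en1}
\cX^2\les\epsilon^2+\sup_{T'\le T}\Big|\re\int_0^{T'}\jap{A\tF,AH}_{L^2}\,dt\Big|.
\end{equation}

Let $d=\lceil Kn/\log2\rceil$ and $\mathsf m=\min(\jap{\mathbf k_1},\jap{\mathbf k_2})$. Lemma~\ref{lem:Theta} gives $e^{-K\Theta(\mathbf k)}\les\jap{\mathbf k-\mathbf k'}^de^{-K\Theta(\mathbf k')}$. In particular $e^{-K\Theta}\gtrsim\jap{\mathbf k}^{-d}$, so it suffices to prove $\cX\les\epsilon$. Comparing $\mathbf k_3$ with the larger of $\mathbf k_1,\mathbf k_2$, we also obtain the product rule
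\begin{equation}\label{prod}
A_3\les\mathsf m^{2d-N}A_1A_2\le\mathsf m^{-n-2}A_1A_2.
\end{equation}
Since $\jap{\mathbf k}^{-2}\in L^2$, Young's inequality gives
\begin{equation}\label{young}
\iint\mathsf m^{-2}|f_1g_2\varphi_3|\les\|f\|_{L^2}\|g\|_{L^2}\|\varphi\|_{L^2}.
\end{equation}
Hence $\|A\tF\|_{L^2}\les\|G\|_{L^2}\|rG\|_{L^2}$. By \eqref{good} and the bounds on $Q$ we have $|\D\tW|+|\D H|\les\rho|\tW|+|\tF|$. Therefore
\begin{equation}\label{Dt}
\|A\D\tW\|_{L^2L^2}+\|A\D H\|_{L^2L^2}\les\cX+\nu^{-1/2}\cX^2.
\end{equation}

Call a term \emph{admissible} if it is bounded by a constant times
\[
\int_0^T\!\!\iint\mathsf m^{-2}\big(1+|k_1|+|k_2|+(\rho_1+\sqrt{D_3})r_2\big)G_1G_2G_3\,dt.
\]
We have $|k|=\rho r\le\nu^{-1/2}D$, and the two largest of $|k_1|,|k_2|,|k_3|$ are comparable. So the expression in parentheses is $\les\nu^{-1/2}\sum_{i<j}\sqrt{D_iD_j}$. By \eqref{young}, every admissible term is $O(\nu^{-1/2}\cX^3)$.

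\subsection{Nonlinear terms}
By \eqref{S},
\[
\tF^+=-\mathbb P(\tW^-\cdot\nabla_L\tW^+)+(\cS F)^++\mathbb P\big(W^-\cdot\nabla_L(\cS\tW)^+\big)+\mathbb P\big((\cS\tW)^-\cdot\nabla_L\tW^+\big).
\]
The second and third terms have bounded kernels, because $\cS$ gains a factor $r^{-1}$ and $F$ is in divergence form. The kernel of the fourth is bounded by
\[
\ind_{\cO}(h_1)\,r_1^{-1}|e_\perp(h_1)\cdot q_2|\le|k_2|+\rho_1r_2.
\]
By \eqref{prod}, these three terms make admissible contributions to \eqref{en1}. Since $q\cdot H^+=0$, what remains is
\begin{equation}\label{mainterm}
\re\int_0^{T'}\!\!\iint iA_3^2\,(\tW_1^-\cdot q_2)\,\tW_2^+\cdot\overline{H_3^+}\,dt.
\end{equation}
We split the frequencies into three time-independent regions.

\subsubsection{The region $h_1\in\cC$, $\kappa_2\le\kappa_1$}
Here $\kappa_2\le\kappa_1\les|k_1|$, so \eqref{basic} gives $|\tW_1^-\cdot q_2|\les(|k_1|+\rho_1r_2)|\tW_1|$. This part is admissible.

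\subsubsection{The region $h_1\in\cO$, or $h_1\in\cC$ with $\kappa_1<\kappa_2$}
By \eqref{dioph}, here $|\omega_1|^{-1}\les\mathsf m^n$, and \eqref{prod} absorbs this factor. Apply \eqref{ibp} with $\mathcal K=iA_3^2q_2$. By \eqref{Phi}, the boundary terms are $O(\nu^{-1/2}\cX^3)$, and
\[
|\partial_t(\mathcal K/\Phi)|\les A_3^2|\omega_1|^{-1}\big(\sqrt{D_3}\,r_2+|k_1|+|k_2|\big).
\]
So the second term of \eqref{ibp} is admissible.

Consider the last term of \eqref{ibp}. When $\D_\pm$ falls on the first or third factor, we bound $|q_2|$ by $r_2$. When it falls on the second, we use $\tW_1^-\cdot q_2=\tW_1^-\cdot q_3$ and bound $|q_3|$ by $r_3$. In each case one factor is estimated by \eqref{Dt}, another by $\|rG\|_{L^2L^2}\le\nu^{-1/2}\cX$, and the third in $L^\infty L^2$. The total is $O(\nu^{-1/2}\cX^3+\nu^{-1}\cX^4)$.

\subsubsection{The region $h_1=0$}
Now $h_2=h_3=h$ and $|\tW_1^-\cdot q_2|\le\kappa|\tW_1|$. The part with $h\notin\cO$ is admissible, since $\kappa\les|k|$ there. For $h\in\cO$ we have $\Theta=0$, and therefore
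\[
A^2Q=(A^\circ)^2\big(\Id+O(|k|/\kappa)\big).
\]
The error is admissible. In the main part, the skew-adjointness of $W_{00}^-\cdot\nabla_L$ allows us to replace $(A_3^\circ)^2$ by $A_3^\circ(A_3^\circ-A_2^\circ)$. The mean value theorem in $\eta$ gives
\[
\kappa|A_3^\circ-A_2^\circ|\les\mathsf m^{1-N}(1+\nu^{1/3}\kappa)A_1A_2.
\]
Since $\nu^{1/3}\kappa\le\sqrt{D_3}\,r_2$, this part is admissible too.

\medskip
Altogether $\cX^2\les\epsilon^2+\nu^{-1/2}\cX^3+\nu^{-1}\cX^4$. For $c_0$ small, continuity in $T$ gives $\cX\les\epsilon$ up to $T=T_*$. This proves Proposition~\ref{prop:short}. \qed

\section{Zero mode estimates for long times}\label{sec:zero}
We prove Proposition~\ref{prop:zero}. In this section and the next, \eqref{boot} is assumed and time norms are taken over $[T_*,T]$.

The nonzero modes act on $v$ through quadratic terms. By the algebra property of $H^M$ and Poincar\'e's inequality in $x$, any $\mathcal F$ of the form $(w_{\ne}\otimes w_{\ne})_0$ or $(w_{\ne}\otimes\nabla w_{\ne})_0$ satisfies
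\begin{equation}\label{force}
\|\mathcal F\|_{L^1H^M}+\|\mathcal F\|_{L^2H^M}+\|\mathcal F\|_{L^\infty H^{M-1}}\les\epsilon_1^2.
\end{equation}
In the variables $(\Lambda y,z)$, the $H^j$ norm equals $\Lambda^{1/2}\|\cdot\|_{\cH^j}$. In particular
\begin{equation}\label{alg}
\|fg\|_{\cH^j}\les\Lambda^{1/2}\|f\|_{\cH^j}\|g\|_{\cH^j}\qquad(2\le j\le M).
\end{equation}

\subsection{Estimate of the mean flow}

\begin{lemma}\label{lem:mean}
One can write $\partial_yv_{00}^{\pm,3}=V_{\rm s}^\pm+V_{\rm r}^\pm$, where
\[
\|V_{\rm s}\|_{L^\infty L^2}+\|\partial_yV_{\rm s}\|_{L^\infty\cH^{M-3}}\les\epsilon,\qquad \|V_{\rm r}\|_{L^2\cH^{M-2}}\les\Lambda^{3/2}\nu^{-1/2}\epsilon_1^2.
\]
\end{lemma}

\begin{proof}
In this proof $u$ and $b$ denote the planar fields $(u_0^2,u_0^3)$ and $(b_0^2,b_0^3)$. Put $\mathsf B=(0,1)+b/\alpha$. Since $\mathsf B$ is divergence free and $b^2_{00}=0$, we can write $\mathsf B=\nabla^\perp\psi=(-\partial_z\psi,\partial_y\psi)$ with $\psi$ periodic in $z$. After adding a function of time to $\psi$,
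\begin{equation}\label{2d}
\begin{aligned}
(\partial_t+u\cdot\nabla-\nu\Delta)\psi&=F_\psi,\\
(\partial_t+u\cdot\nabla-\nu\Delta)u&=\alpha^2\mathsf B\cdot\nabla\mathsf B-\nabla p_0+F_u.
\end{aligned}
\end{equation}
Here $F_\psi=-\alpha^{-1}(u^2_{\ne}b^3_{\ne}-u^3_{\ne}b^2_{\ne})_0$ and $F_u$ are the contributions of the nonzero modes, and they satisfy \eqref{force}. With $\zeta=(\alpha\partial_z)^{-1}b_0^2$ we have $\psi=\psi_{00}-\zeta$.

\emph{Step 1: averages over level curves.} For $0\le\theta\le1$ let $\psi_\theta=\psi_{00}-\theta\zeta$. Consider the map $(\Lambda y,z)\mapsto(\Lambda\psi_\theta,z)$. Its Jacobian matrix differs from the identity by $O(\Lambda^{3/2}\epsilon_1)$ in $H^M$, which is small by \eqref{sizes}. So it is a diffeomorphism of $\R\times\T$. By the chain rule and the Sobolev product estimates, composition with it or with its inverse is uniformly bounded on $H^j$ for $0\le j\le M$.

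For $f=f(y,z)$ define a function of $\Psi\in\R$ by
\[
[f]_\theta(\Psi)=\int_\T\frac f{\partial_y\psi_\theta}\Big|_{\psi_\theta=\Psi}\,dz.
\]
Equivalently, $\int f\chi(\psi_\theta)\,dy\,dz=\int[f]_\theta\,\chi\,d\Psi$ for all $\chi\in C_c^\infty(\R)$. It follows that
\begin{equation}\label{avg}
\partial_\Psi[f]_\theta=\Big[\partial_y\frac f{\partial_y\psi_\theta}\Big]_\theta,\qquad \partial_\theta[f]_\theta=\partial_\Psi[\zeta f]_\theta,\qquad [f\,\partial_y\psi_{00}]_0\circ\psi_{00}=f_{00}.
\end{equation}
The maps $f\mapsto[f]_\theta$ and $g\mapsto g\circ\psi_{00}$ are bounded on $\cH^j$ for $j\le M$.

Call $\mathcal N$ \emph{quadratic} if it is a smooth function of $(v,v_{00},\zeta)$ that vanishes to second order at the origin. By \eqref{avg}, \eqref{alg} and \eqref{boot}, such a function satisfies
\begin{equation}\label{quad}
\|\partial_\Psi[\mathcal N]_\theta\|_{L^2\cH^{M-1}}\les\Lambda^{1/2}\|v\|_{L^\infty\cH^M}\|\nabla v\|_{L^2\cH^M}\les\Lambda^{1/2}\nu^{-1/2}\epsilon_1^2.
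\end{equation}

\emph{Step 2: two almost conserved quantities.} Write $[\,\cdot\,]=[\,\cdot\,]_1$. Suppose that
\[
(\partial_t+u\cdot\nabla-\nu\Delta)f=\mathsf B\cdot\nabla\varphi+g.
\]
Differentiate $\int f\chi(\psi)\,dy\,dz$ in time and use $\mathsf B\cdot\nabla\psi=0$. This gives
\begin{equation}\label{cas}
\partial_t[f]=\nu\partial_\Psi^2\big[f|\mathsf B|^2\big]-\partial_\Psi\big[f(2\nu\Delta\psi+F_\psi)\big]+[g].
\end{equation}
Let $I=(I_b,I_u)=([b^3],[u\cdot\mathsf B])$. We have
\[
[1]=1-I_b/\alpha,\qquad [\Delta\psi]=\partial_\Psi\big[|\mathsf B|^2\big],\qquad \big[|\mathsf B|^2\big]=1+I_b/\alpha+\big[|b|^2\big]/\alpha^2.
\]
So \eqref{cas} with $f=1$ reads
\[
(\partial_t-\nu\partial_\Psi^2)I_b=\alpha^{-1}\nu\partial_\Psi^2\big[|b|^2\big]+\alpha\partial_\Psi[F_\psi].
\]
By \eqref{2d}, we may also take $f=u\cdot\mathsf B$, with
\[
\varphi=\tfrac12|u|^2+\tfrac12\alpha^2|\mathsf B|^2-p_0,\qquad g=-2\nu\nabla u:\nabla\mathsf B+F_u\cdot\mathsf B+u\cdot\nabla^\perp F_\psi.
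\]
Then \eqref{cas} reads
\[
(\partial_t-\nu\partial_\Psi^2)I_u=\nu\partial_\Psi^2\big[(u\cdot\mathsf B)(|\mathsf B|^2-1)\big]-\partial_\Psi\big[(u\cdot\mathsf B)(2\nu\Delta\psi+F_\psi)\big]+[g].
\]
Put $[g]$ and the terms containing $F_\psi$ into $E'$. By \eqref{force}, \eqref{alg} and \eqref{quad}, the two equations have the form
\[
(\partial_t-\nu\partial_\Psi^2)I=\nu\partial_\Psi E+E',\qquad \nu^{1/2}\|E\|_{L^2\cH^{M-2}}+\|E'\|_{L^1\cH^{M-2}}\les\Lambda^{1/2}\epsilon_1^2.
\]
Let $I_{\rm s}=e^{\nu(t-T_*)\partial_\Psi^2}I(T_*)$. At time $T_*$, Proposition~\ref{prop:short} allows us to apply Step 1 with $\Lambda$ replaced by $1$. This and the energy estimate for the heat equation give
\begin{equation}\label{heat}
\|I_{\rm s}\|_{L^\infty H^M}\les\epsilon,\qquad \|\partial_\Psi(I-I_{\rm s})\|_{L^2\cH^{M-2}}\les\Lambda^{1/2}\nu^{-1/2}\epsilon_1^2.
\end{equation}

\emph{Step 3: return to the variable $y$.} Let $f=(b^3,u^3)\,\partial_y\psi_{00}$. It differs from $(b^3,u\cdot\mathsf B)$ by a quadratic function $\mathcal N$. By \eqref{avg},
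\[
(b^3_{00},u^3_{00})=(I_{\rm s}+I_{\rm r})\circ\psi_{00},\qquad I_{\rm r}=I-I_{\rm s}+[\mathcal N]-\int_0^1\partial_\Psi[\zeta f]_\theta\,d\theta.
\]
The function $\zeta f$ is quadratic, and $\partial_\Psi:\cH^{M-1}\to\cH^{M-2}$ has norm at most $\Lambda$. So \eqref{quad} and \eqref{heat} give $\|\partial_\Psi I_{\rm r}\|_{L^2\cH^{M-2}}\les\Lambda^{3/2}\nu^{-1/2}\epsilon_1^2$.

Let $V_{\rm s}^\pm$ and $V_{\rm r}^\pm$ be the Els\"asser combinations of $\partial_y(I_{\rm s}\circ\psi_{00})$ and $\partial_y(I_{\rm r}\circ\psi_{00})$. The stated bounds follow from the chain rule. Indeed, by \eqref{alg}, multiplication by $\partial_y\psi_{00}-1$ or by $\partial_y^2\psi_{00}$ has norm $O(\Lambda^{3/2}\epsilon_1)=O(1)$ on the spaces involved.
\end{proof}

\subsection{Suppression of the lift-up effect}
The zero mode of $\tW$ is $\tilde v^\pm=v^\pm+\zeta e_1$. Using $b_0^2=\alpha\partial_z\zeta$ and $b_0^3=b^3_{00}-\alpha\partial_y\zeta$, we find
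\[
u_0\cdot\nabla b_0^2-b_0\cdot\nabla u_0^2=\partial_z\big(v^{\mp,3}b_0^2-b_0^3v^{\mp,2}\big)=\partial_z\big(\alpha v^\mp\cdot\nabla\zeta-b^3_{00}v^{\mp,2}\big).
\]
Apply $(\alpha\partial_z)^{-1}$ to the equation for $b_0^2$ and add the result to the equation for $v^{\pm,1}$. Since $\zeta=(2\alpha\partial_z)^{-1}(v^{-,2}-v^{+,2})$, this gives
\begin{equation}\label{veq}
\D_\pm\tilde v^\pm=-\mathbb P(\tilde v^\mp\cdot\nabla\tilde v^\pm)+\frac{e_1}\alpha\Big(b^3_{00}v^{\mp,2}-\frac12\partial_y\big(v^{-,2}\partial_z^{-1}v^{+,2}\big)_{00}\Big)+\mathcal F^\pm,
\end{equation}
where $\mathcal F$ satisfies \eqref{force}. We call the two terms multiplying $e_1$ the \emph{lower order terms}. In both, $v^{-,2}$ has nonzero $z$-frequency.

We test \eqref{veq} with $\Upsilon^2\tilde v^\pm$, where
\[
\Upsilon^2=1+l^{2M}+(\eta/\Lambda)^{2M}\approx\Omega^{2M}.
\]
The left side controls $\cY^2$. The data contribute $O(\epsilon^2)$, and $\mathcal F$ contributes $O(\epsilon_1^3)$. By skew-adjointness, the transport term contributes the time integral of
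\begin{equation}\label{tr}
-\frac12\re\iint i(\Upsilon_3^2-\Upsilon_2^2)\,(\tilde v_1^-\cdot q_2)\,\tilde v_2^+\cdot\overline{\tilde v_3^+}.
\end{equation}

\subsection{Oscillating terms}
We treat the part $l_1\ne0$ of \eqref{tr} together with the lower order terms. Put
\[
s_j=|l_j|/r_j,\qquad \ell=\max(1,|l_1|,|l_2|,|l_3|),\qquad \Omega_{\min}=\min_j\Omega_j,\qquad\Omega_{\max}=\max_j\Omega_j.
\]
We have $\|s_j\|_{L^2_\eta}\les\ell^{1/2}$ and $\Omega_{\min}\ge\min_j\jap{l_j}$. Young's inequality, first in $\eta$ and then in $l$, gives
\begin{equation}\label{young2}
\iint\frac{s_1+s_2+s_3}{\ell^{1/2}\,\Omega_{\min}}|f_1g_2\varphi_3|\les\|f\|_{L^2}\|g\|_{L^2}\|\varphi\|_{L^2}.
\end{equation}
Unlike \eqref{alg}, this loses no power of $\Lambda$. If $f$ is divergence free, then
\begin{equation}\label{null}
|f_1\cdot q_2|=|f_1\cdot q_3|\le(s_1+s_2+s_3)\min(r_2,r_3)|f_1|.
\end{equation}

In the lower order terms, assign $\mathbf k_1$ to $v^{-,2}$. By \eqref{basic}, their kernels are bounded by $s_1$ and by $|\eta_3|s_1s_2/|l_1|\le s_1+s_2$, respectively. In both terms $\ell=|l_1|$, and two of the three frequencies have $l_j\ne0$, hence $r_j\ge1$.

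We have $\Upsilon_3\les\Upsilon_1\Upsilon_2\min(\Omega_1,\Omega_2)^{-M}$ and $\ell\les\jap{l_3}\min(\Omega_1,\Omega_2)$. So \eqref{veq}, \eqref{young2} and \eqref{null} give, by duality,
\begin{equation}\label{Dv}
\|\jap l^{-1/2}\D\tilde v\|_{L^2\cH^M}\les\|v\|_{L^\infty\cH^M}\|\nabla v\|_{L^2\cH^M}+\epsilon_1^2\les\nu^{-1/2}\epsilon_1^2.
\end{equation}

Next we claim that, for $l_1\ne0$,
\begin{equation}\label{comm}
|\Upsilon_3^2-\Upsilon_2^2|\les\frac{|l_1|}{\ell\,\Omega_{\min}}\Upsilon_1\Upsilon_2\Upsilon_3.
\end{equation}
The two largest $\Omega_j$ are comparable, so the left side is
\[
\les\Omega_1\Omega_{\max}^{2M-1}\les\frac{\Omega_1}{\Omega_{\max}}\Omega_{\min}^{-M}\,\Upsilon_1\Upsilon_2\Upsilon_3.
\]
If $\Omega_{\min}=\Omega_1$, use $\Omega_{\max}\ge\ell$. Otherwise use $\ell\le|l_1|+\min(|l_2|,|l_3|)\le2|l_1|\Omega_{\min}$. This proves \eqref{comm}. For the lower order terms, $\Upsilon_3^2$ itself obeys the bound in \eqref{comm}, because $\ell=|l_1|$.

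Now apply \eqref{ibp}. Here $\mathcal K$ and $\Phi$ do not depend on time, and $|\omega_1|\approx|l_1|$. The function $b^3_{00}$ may be counted as a ``$+$'' factor, since $\D_+=\D_-$ at $h=0$. By \eqref{Phi},
\[
\frac{|l_1|\,r_{\max}}{\ell\,|\Phi|}\les\nu^{-1/2}\ell^{-1/2}.
\]
So \eqref{young2} bounds the boundary terms by $O(\nu^{-1/2}\epsilon_1^3)$. In the last term of \eqref{ibp}, the kernel is bounded by
\[
\frac{s_1+s_2+s_3}{\ell\,\Omega_{\min}}\,r_j\,\Upsilon_1\Upsilon_2\Upsilon_3.
\]
By \eqref{null} and the remarks after it, $j$ can be chosen to be the index of a factor that does not carry $\D_\pm$. The spare power $\ell^{-1/2}$ allows us to use \eqref{Dv} on the factor that does. By \eqref{young2}, this term is $O(\nu^{-1}\epsilon_1^4)$.

\subsection{Transport by the mean flow}
It remains to treat the part $l_1=0$ of \eqref{tr}. Put $x_j=|\eta_j|/\Lambda$, $l=l_2=l_3$ and $V=|V_{\rm s}|+|V_{\rm r}|$. By symmetry we may assume $x_2\le x_3$. The term is then bounded by
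\[
\Lambda^{-1}\iint V(\eta_1)\,|l|\,x_3^{2M-1}|\tilde v_2||\tilde v_3|.
\]

Where $x_3\le2x_2$, we have $|l|x_3^{2M-1}\les x_3\min(1,x_2)\Upsilon_2\Upsilon_3$. We place $V$ in $L^1_\eta$, using
\[
\|V_{\rm s}\|_{L^1_\eta}\les\epsilon,\qquad \|V_{\rm r}\|_{L^1_\eta}\les\Lambda^{1/2}\|V_{\rm r}\|_{\cH^1}.
\]

Where $x_3>2x_2$, we have $x_1\approx x_3$, and so
\[
x_3^{2M-1}\les x_1^{M-2}x_3\Upsilon_3=\Lambda^{-1}|\eta_1|x_1^{M-3}x_3\Upsilon_3.
\]
We use the first expression for $V_{\rm r}$ and the second for $V_{\rm s}$. We place $l\tilde v_2$ in $\ell^2_lL^1_\eta$, where its norm is $\les\min(\Lambda^{1/2}\|v\|_{\cH^M},\|\nabla v\|_{\cH^M})$.

In both regions we obtain the bound
\[
\epsilon\Lambda^{-3}\|\nabla v\|_{\cH^M}^2+\Lambda^{-3/2}\|V_{\rm r}\|_{\cH^{M-2}}\|v\|_{\cH^M}\|\nabla v\|_{\cH^M}.
\]
By Lemma~\ref{lem:mean} and $\epsilon\Lambda^{-3}\le\nu/K_1$, its time integral is $O(K_1^{-1}\epsilon_1^2+\nu^{-1}\epsilon_1^4)$. Since $\nu^{-1/2}\epsilon_1\le c_1$, Proposition~\ref{prop:zero} follows. \qed

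\section{Nonzero mode estimates for long times}\label{sec:nonzero}
We prove Proposition~\ref{prop:nonzero}. In this section $W$ stands for $W_{\ne}$, so $k\ne0$ and
\begin{equation}\label{Fne}
F^\pm=-\mathbb P\big(v^\mp\cdot\nabla_LW^\pm+W^{\mp,2}\partial_yv^\pm+W^{\mp,3}\partial_zv^\pm+(W^\mp\cdot\nabla_LW^\pm)_{\ne}\big).
\end{equation}

\subsection{Fourier multiplier norm}
Fix an integer $a\ge2C_{\mathcal L}+4$ and define
\begin{gather*}
\tilde\kappa=(\kappa^2+\Gamma^2)^{1/2},\qquad \tilde r=(r^2+\Gamma^2)^{1/2},\qquad m=\exp\big(a\operatorname{sgn}(k)\operatorname{arsinh}(\xi/\tilde\kappa)\big),\\
G=\lambda m\tW,\qquad D=\nu\tilde r^2+|k|/\tilde r,\qquad \cX=\|G\|_{L^\infty L^2}+\|\sqrt DG\|_{L^2L^2}.
\end{gather*}
These replace the $G,D,\cX$ of Sec.~\ref{sec:short}. We have $\dot m/m=-a|k|/\tilde r$, and $m\approx(\tilde r/\tilde\kappa)^{\pm a}$ with the sign of $k\xi$. In particular $r^{-a}\les m\les r^a$. Since $\nu=\Gamma^{-6}$,
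\begin{equation}\label{Dlow}
\Gamma^{-2}+\Gamma^{-4}\tilde r+\Gamma^{-1}\rho\les D\les\nu r^2+|k|/\tilde r,\qquad \|G\|_{L^2L^2}\les\Gamma\cX.
\end{equation}
For $M\ge a$, the last term of \eqref{Fne}, multiplied by $\lambda m$, is $O(\cZ^2)$ in $L^2L^2$.

In the other terms of \eqref{Fne}, let $\mathbf k_1=(0,\eta_1,l_1)$ be the frequency of $v$ and $\mathbf k_2$ that of $W$. We write $\lessapprox$ for an inequality that holds up to a constant and a power of $\Omega_1$ depending only on $a$. Since $\Lambda\le2\Gamma$, each of $\kappa,\tilde\kappa,\tilde r,D$ takes comparable values, in this sense, along the segment from $\mathbf k_2$ to $\mathbf k_3$. We therefore omit their subscripts. The same is true of $m$: if $\xi$ changes sign on the segment, then $|\xi|\le|\eta_1|$ there, and so $\tilde r/\tilde\kappa\lessapprox1$. Differentiating $\log m$, we get
\begin{equation}\label{mcomm}
\Big|\frac{m_3}{m_2}-1\Big|\lessapprox\frac{|\eta_1|}{\tilde r}+\frac{|l_1|}{\tilde\kappa},\qquad \Big|\partial_t\frac{m_3}{m_2}\Big|\lessapprox\frac{|k|}{\tilde r}\min\Big(1,\frac{|\mathbf k_1|}{\tilde r}\Big).
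\end{equation}

Fix $J=J(a)\ge a$ larger than all the powers of $\Omega_1$ that occur below, and assume $M\ge J+6$. For $x$-independent $f$, let $\|f\|_{\cA}$ be the $L^1$ norm of $\Omega^Jf$ in frequency. This is an algebra norm up to a constant. By Cauchy--Schwarz, $\|f\|_{\cA}\les\Lambda^{1/2}\|f\|_{\cH^{J+2}}$. For $v^2$ the factor $\Lambda^{1/2}$ is absent, because $|v^2|\le|l||v|/r$. From \eqref{sizes} we obtain, at each time,
\begin{equation}\label{vA}
\Gamma^3\|v^2\|_{\cA}+\Gamma^{5/2}\big(\|v\|_{\cA}+\|\nabla v^2\|_{\cA}+\|\nabla\D v\|_{\cA}\big)+\Gamma^{3/2}\|\nabla v\|_{\cA}\les c_1.
\end{equation}
For $\D v$ we used \eqref{els} at $k=0$, together with \eqref{force} and $\|\nabla(v\cdot\nabla v)\|_{\cA}\les\Lambda^3\epsilon_1^2$. Lemma~\ref{lem:mean} gives
\begin{equation}\label{VA}
\|V_{\rm s}\|_{L^\infty\cA}\les c_1\Gamma^{-3},\qquad \|V_{\rm r}\|_{L^2\cA}\les c_1\Gamma^{-1}.
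\end{equation}
Finally, \eqref{good} gives $|\D G|\les(\rho+\nu^{1/3})|G|+\lambda m|F|$. Using $\rho^2\les\Gamma D$ and the divergence form of $F$, we get
\begin{equation}\label{DG}
\|\D G\|_{L^2L^2}\les\Gamma^{1/2}\cX+\|v\|_{L^\infty\cA}\|\tilde rG\|_{L^2L^2}+\cZ^2\les\Gamma^{1/2}\cX+\cZ^2.
\end{equation}

\subsection{High frequencies}
Let $\mathcal I=\|\ind_{r\le\Gamma}\,\rho^{1/2}G\|_{L^2L^2}$. We claim that
\begin{equation}\label{high}
\cX^2\les\cZ_*^2+\mathcal I^2+c_1\cX^2+\Gamma\cZ^2\cX.
\end{equation}
We perform an $L^2$ estimate on $G$. The choice of $a$ gives
\[
C_{\mathcal L}\rho-a|k|/\tilde r\le-|k|/\tilde r+C_{\mathcal L}\rho\,\ind_{r\le\Gamma}.
\]
By \eqref{Dlow}, the derivative of $\lambda$ is absorbed for $\delta$ small. The last term of \eqref{Fne} contributes $O(\Gamma\cZ^2\cX)$.

The remaining terms are bilinear in $G_2$ and $\overline{G_3}$. By Young's inequality, a term whose kernel is $\lessapprox|f_1|D$, with $\|f\|_{L^\infty\cA}\les c_1$, contributes $O(c_1\cX^2)$. We call such a term \emph{small}.

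\subsubsection{Terms estimated directly}
By \eqref{S}, the terms $\cS F$, $v^-\cdot\nabla_L\cS\tW$ and $W^{-,3}\partial_zv^+$ have kernels $\lessapprox|v_1|\les\Gamma^2|v_1|D$. They are small by \eqref{vA}.

By skew-adjointness, the transport term $v^-\cdot\nabla_L\tW^+$ has kernel $i(m_3/m_2-1)(v_1^-\cdot q_2)$. We split it into its three components and use \eqref{mcomm} and \eqref{Dlow}.
\begin{itemize}
\item The $x$-component is $\lessapprox(|\eta_1|+\Gamma^2)|v_1|D$, so it is small.
\item The $y$-component is $\lessapprox(|\eta_1|+\tilde r/\Gamma)|v^{-,2}_1|\les(\Gamma^2|\eta_1|+\Gamma^3)|v_1^{-,2}|D$, so it is small.
\item The $z$-component with $l_1=0$ is $\lessapprox|V_{\rm s}|+|V_{\rm r}|$. By \eqref{VA} it contributes at most a constant times
\[
c_1\Gamma^{-3}\|G\|_{L^2L^2}^2+c_1\Gamma^{-1}\|G\|_{L^\infty L^2}\|G\|_{L^2L^2}\les c_1\cX^2.
\]
\end{itemize}

For $h_2\in\cC$, the stretching term $\tW^{-,2}\partial_yv^+$ has kernel $\lessapprox|\eta_1||v_1|\rho_2\lessapprox\Gamma|\eta_1||v_1|D$. It is small as well.

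\subsubsection{Oscillating terms}
Two terms remain. The first is the $z$-component of the transport term with $l_1\ne0$. Its kernel is $\mathcal K=il_2(m_3/m_2-1)$, and its ``$-$'' factor is $v^{-,3}$. The second is the stretching term with $h_2\in\cO$. Its kernel is $\mathcal K=i\eta_1m_3/m_2$, and its ``$-$'' factor is $G^{-,2}$.

We apply \eqref{ibp} to both, exchanging the roles of $\mathbf k_1$ and $\mathbf k_2$ in the second. In each case the frequency of the ``$-$'' factor lies in $\cO$, so $|\Phi|\gtrsim1$. By \eqref{Phi} and \eqref{mcomm},
\[
|\mathcal K/\Phi|\lessapprox|\mathbf k_1|,\qquad |\partial_t(\mathcal K/\Phi)|\lessapprox|\mathbf k_1|D.
\]
So the first two terms of \eqref{ibp} are $O(c_1\cX^2)$. By \eqref{vA} and \eqref{DG}, the last is bounded by
\[
\|\nabla\D v\|_{L^\infty\cA}\|G\|_{L^2L^2}^2+\|\nabla v\|_{L^\infty\cA}\|G\|_{L^2L^2}\|\D G\|_{L^2L^2}\les c_1\cX^2+\cZ^2\cX.
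\]
This proves \eqref{high}.

\subsection{Low frequencies}
We now show that
\begin{equation}\label{low}
\mathcal I\les\Gamma^2(\cZ_*+\cZ^2)+c_1\cX.
\end{equation}
Fix $\mathbf k$ with $\kappa\le\Gamma$ and a time $t$ with $r(t)\le\Gamma$. Then $m(t)\approx1$. For $s\le t$, either $k\xi(s)\ge0$ or $r(s)\le r(t)$. In both cases $m(s)\approx(\tilde r(s)/\Gamma)^a$. Since $a\ge4$, Lemma~\ref{lem:growth} bounds the linear propagator for $G$ from $s$ to $t$ by
\[
C|k|^{1/2}\kappa^{-1/2}\,\Gamma^{1-\vartheta}\,(\Gamma/\tilde r(s))^3.
\]
Here the factor $\lambda(t)/\lambda(s)$ has been absorbed by $e^{-\nu(t-s)^3/12}$. Now use Duhamel's formula, Cauchy--Schwarz, and $\int_\R(\Gamma/\tilde r)^2ds\le\pi\Gamma/|k|$. We obtain
\[
|G(t,\mathbf k)|\les\Gamma|G(T_*,\mathbf k)|+\Gamma^{3/2-\vartheta}\|F^\flat(\cdot,\mathbf k)\|_{L^2_t},\qquad F^\flat=\ind_{\kappa\le\Gamma}\,\kappa^{-1/2}(\Gamma/\tilde r)^2\lambda mF.
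\]
Since $\int_{\{r\le\Gamma\}}\rho\,dt\les\log(2+\Gamma)\les\Gamma^{2\vartheta}$, it follows that
\begin{equation}\label{low2}
\mathcal I\les\Gamma^2\cZ_*+\Gamma^{3/2}\|F^\flat\|_{L^2L^2}.
\end{equation}

By \eqref{basic}, the terms of \eqref{Fne} that contain $v$ have kernel
\[
\lessapprox\kappa|v_1|+\tilde r|v_1^2|+|\eta_1||v_1|\kappa_2/r_2.
\]
Their contribution to $F^\flat$, as an operator acting on $(\Gamma/\tilde r)G$, therefore has kernel
\[
\lessapprox\Gamma^{1/2}|v_1|+\Gamma|v_1^2|+|\eta_1||v_1|\frac{\kappa_2^{1/2}}{r_2}.
\]
By \eqref{vA}, the first two terms have $L^2$ operator norm $O(c_1\Gamma^{-2})$. For the third, note that $\|\kappa^{1/2}/r\|_{L^2_\eta}\les1$. We place $\eta_1v_1$ in $L^2_\eta$ and the rest in $L^1_\eta$. This gives the operator norm $O(\|\partial_yv\|_{\cH^{J+1}})=O(\Lambda\epsilon_1)=O(c_1\Gamma^{-2})$.

Since $(\Gamma/\tilde r)^2\le\Gamma D$, we conclude that $\|F^\flat\|_{L^2L^2}\les c_1\Gamma^{-3/2}\cX+\cZ^2$. With \eqref{low2}, this proves \eqref{low}.

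\subsection{Higher derivatives}
For $c_1$ small, \eqref{high} and \eqref{low} give $\cX\les\Gamma^2(\cZ_*+\cZ^2)$. Since $m\gtrsim r^{-a}$, this implies
\begin{equation}\label{weak}
\|\lambda w_{\ne}\|_{L^2H^{-a}}\les\Gamma^3(\cZ_*+\cZ^2).
\end{equation}
Now perform the usual $H^M$ estimate in the original coordinates. The commutator of $y\partial_x$ with a derivative of order at most $M$ has order at most $M$. The nonlinearity is the divergence of products with at least one factor $w_{\ne}$. Hence
\[
\frac d{dt}\|\lambda w_{\ne}\|_{H^M}^2+\nu\|\lambda\nabla w_{\ne}\|_{H^M}^2\les\nu^{-1}\big(1+\|w\|_{H^M}^2\big)\|\lambda w_{\ne}\|_{H^M}^2.
\]
By \eqref{boot}, $\|w\|_{H^M}\les\Gamma^M$. Interpolating $H^M$ between $H^{M+1}$ and $H^{-a}$ bounds the right side by
\[
\frac\nu2\|\lambda\nabla w_{\ne}\|_{H^M}^2+C\nu^{-P'}\|\lambda w_{\ne}\|_{H^{-a}}^2
\]
for some $P'=P'(M,a)$. Integrating in time and using \eqref{weak} proves Proposition~\ref{prop:nonzero}. \qed

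\section{Optimality of the zero mode estimate}
We prove Theorem~\ref{thm:lower}. Let $V_0(y)=c_Ne^{-y^2}$ and $V=\epsilon e^{\nu t\partial_y^2}V_0$. Let $g(t,y)$ solve
\[
\partial_tg+iVg=\nu\partial_y^2g,\qquad g(0)=V_0,
\]
and define
\[
w^-=(0,0,V),\qquad w^+=(f,0,0),\qquad f=\epsilon\re\big(e^{i(z-\alpha t)-\nu t}g\big).
\]
These fields are divergence free, with $w^{\pm,2}=0$ and $w^+\cdot\nabla w^-=0$. Moreover $\partial_tf+(\alpha+V)\partial_zf=\nu\Delta f$. So they give an exact solution of \eqref{mhd} with zero pressure. Choose $c_N>0$ so that the data have $H^N$ norm $\epsilon$.

Put $L=(\epsilon/\nu)^{1/3}$. If $L$ is bounded by a fixed constant, the claim holds at $t=0$. So let $L$ be large, and set $\varphi=\int_0^tV\,dt'$. We have $\|\partial_y^2(V_0e^{-i\varphi})\|_{L^2}\les1+\epsilon^2t^2$, and the equation for $g$ is a contraction in $L^2$. Hence
\[
\|g-V_0e^{-i\varphi}\|_{L^2}\les\nu t+\nu\epsilon^2t^3.
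\]
Also $\|\varphi-\epsilon tV_0\|_{L^\infty}\les\epsilon\nu t^2$. At the time $t=\theta L/\epsilon$, with $0<\theta\le1$, we have $\nu t\le L^{-2}$, and so
\[
\|g-V_0e^{-i\theta LV_0}\|_{L^2}\les\theta^3+L^{-1}.
\]
Fix a nonzero, nonnegative $\chi\in C_c^\infty(1,2)$. For a small fixed $\theta$ and all large $L$, it follows that
\[
|\jap{g,\chi e^{-i\theta LV_0}}_{L^2}|\gtrsim1.
\]
On the support of $\chi$ we have $V_0'\ne0$. Repeated integration by parts and interpolation give $\|\chi e^{-i\theta LV_0}\|_{H^{-s}}\les L^{-s}$. Therefore $\|g\|_{H^s}\gtrsim L^s$, and $\|f\|_{H^s}\gtrsim\epsilon(\epsilon/\nu)^{s/3}$. \qed

\begin{thebibliography}{99}
\bibitem{BGM} J. Bedrossian, P. Germain and N. Masmoudi. On the stability threshold for the 3D Couette flow in Sobolev regularity. \emph{Ann. of Math.} 185 (2017), 541--608.

\bibitem{CW} W. Craig and C. E. Wayne. Newton's method and periodic solutions of nonlinear wave equations. \emph{Comm. Pure Appl. Math.} 46 (1993).

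\bibitem{Dolce} M. Dolce. Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables. \emph{Comm. Math. Phys.} (2024). arXiv:2308.12589.

\bibitem{HP} J. Heyvaerts and E. R. Priest. Coronal heating by phase-mixed shear Alfv\'en waves. \emph{Astron. Astrophys.} 117 (1983).

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein. Nonlinear stability of fluid and plasma equilibria. \emph{Phys. Rep.} 123 (1985).

\bibitem{KNR} N. Knobel. Sobolev stability for the 2D MHD equations in the non-resistive limit. \emph{Nonlinearity} 38 (2025), 085019.

\bibitem{Kecho} N. Knobel. Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow. arXiv:2505.23391.

\bibitem{K3D} N. Knobel. Transition and stability of 3D MHD around Couette flow. arXiv:2511.14609.

\bibitem{Liss} K. Liss. On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic field. \emph{Comm. Math. Phys.} 377 (2020). arXiv:1812.11540.

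\bibitem{RZZ} Y. Rao, Z. Zhang and R. Zi. Stability threshold of Couette flow for the 3D MHD equations. \emph{J. Funct. Anal.} (2025).

\bibitem{Shatah} J. Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.} 38 (1985).

\bibitem{WXZ} F. Wang, L. Xu and Z. Zhang. The stability threshold for 3D MHD equations around Couette with rationally aligned magnetic field. arXiv:2505.19822.

\bibitem{WZ21} D. Wei and Z. Zhang. Transition threshold for the 3D Couette flow in Sobolev space. \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{WZ23} D. Wei and Z. Zhang. Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow. \emph{Tunis. J. Math.} 5 (2023).

\bibitem{WYZ} J. Wu, T. Yu and N. Zhu. Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel. arXiv:2611.20571.
\end{thebibliography}

\end{document}
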